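\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Rng}{Rng}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1.}}

\title{Scaling Limits of Random Walks with Long-Range Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniformly random height functions on the graph $P_{n,d}$, in which two points of $\{0,1,\dots,n\}$ are adjacent if their distance is odd and at most $2d+1$. Peled and Spinka showed that a random homomorphism from this graph to $\Z$ has range of order $1+\sqrt{n2^{-d}}$, and posed two conjectures. We prove one and disprove the other.

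For homomorphisms, we determine the expected range up to an additive absolute constant for all $n$ and $d$, and we prove the conjectured convergence to Brownian motion in the entire subcritical regime. We obtain the same results on the torus, where the limit is the Brownian bridge.

For real-valued Lipschitz functions, the variance at the endpoint was conjectured to be of order $nd^{-2}+1$. We show that its order is $nd^{-3}+1$. We also prove a Brownian scaling limit whenever $nd^{-3}\to\infty$, compute the exact asymptotics of the diffusion constant, and find the limiting law of the range in the critical case.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite, connected, bipartite graph with a marked vertex $0$. We consider two sets of height functions on $G$:
\begin{align*}
\Hom(G,0)&:=\{f\colon V(G)\to\Z \mid f(0)=0,\ |f(u)-f(v)|=1\text{ for all edges }uv\},\\
\Lip(G,0)&:=\{f\colon V(G)\to\R \mid f(0)=0,\ |f(u)-f(v)|\le1\text{ for all edges }uv\}.
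\end{align*}
The first is finite and the second is a convex body, so each carries a uniform measure. When $G$ is a path, both give random walks with independent steps. The homomorphism model on general graphs goes back to Benjamini, H\"aggstr\"om and Mossel \cite{BHM}. Recent work includes flatness on weak expanders \cite{DP}, a comparison with effective resistance on trees \cite{HS}, and a proof that paths maximize the expected range \cite{Zhu}.

This paper concerns one-dimensional graphs with long edges. For $n,d\ge1$, the \emph{line} $P_{n,d}$ has vertices $0,1,\dots,n$, and two vertices are adjacent if their distance is odd and at most
\[ D:=2d+1. \]
For even $n$, the \emph{torus} $T_{n,d}$ is defined by the same rule on the cycle $\Z/n\Z$. We write $\Rng(f)$ for the set of values of $f$, and $\osc(f):=\max f-\min f$.

Benjamini, Yadin and Yehudayoff \cite{BYY} predicted that homomorphisms on $T_{n,d}$ localize once $d$ exceeds a multiple of $\log n$. Peled and Spinka \cite{PS} proved this on both graphs, with the threshold $\log_2n$. They showed that the expected range is of order $1+\sqrt{n2^{-d}}$ and that, on the line, the variance at vertex $k\ge1$ is of order $1+k2^{-d}$. They also found the limiting law of the range when $n2^{-d}$ converges. To our knowledge, these are the best earlier results for these graphs. Their paper ends with the following two conjectures.

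\head{Conjecture A (\cite[Section 7.2]{PS})} There are numbers $\sigma(d)>0$ such that, whenever $d-\log_2n\to-\infty$, a uniform $f\in\Hom(P_{n,d},0)$, rescaled by $n$ in time and $\sigma(d)\sqrt n$ in space, converges to Brownian motion.

\head{Conjecture B (\cite[Section 7.1]{PS})} For a uniform $f\in\Lip(P_{n,d},0)$, the ratio $\Var(f(n))/(nd^{-2}+1)$ lies between two positive absolute constants.

\smallskip
Peled and Spinka also proposed a formula for $\sigma(d)$. It is based on an invariance principle, stated there without proof, for the local limit with $d$ fixed. We prove Conjecture A with this formula, together with its analogue on the torus, and we replace the order-of-magnitude estimates for the range by formulas with bounded error. We then show that Conjecture B is false: the correct order is $nd^{-3}+1$.

The exponent $3$ can be explained as follows. On a stretch of length $d$, a typical Lipschitz function resembles independent uniform samples from a window of height one. Moving this window by $x$ takes away a fraction $x$ of the room at about $d$ vertices, which costs a factor $e^{-cdx}$ in volume. So the window moves by about $1/d$ in every $d$ steps, and $n/d$ such moves give variance $nd^{-3}$.

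To turn this into a proof, we extend the decomposition of homomorphisms into jumps and fluctuations, due to \cite{PS}, to real-valued functions. The result is an exact formula for the joint law of the moves of the window, in which the directions of different clusters of moves are independent. On intervals of length $d^{4/3}$ we compare this law with a one-dimensional Widom--Rowlinson model, which we can solve.

\section{Main Results}

Functions on $\{0,\dots,n\}$ are extended to $[0,n]$ by linear interpolation. The symbol $\Rightarrow$ denotes convergence in distribution, which for processes indexed by $t$ is in $C[0,1]$. We write $W$ for a standard Brownian motion on $[0,1]$ and $W^\circ$ for a standard Brownian bridge. In limit theorems, $n\to\infty$ and $d=d(n)$ is any sequence satisfying the stated condition.

\subsection{Homomorphisms on the line}

Let $\lambda=\lambda(d)>2$ solve $\lambda^{d-1/2}(\lambda-2)=1$, and define $\sigma=\sigma(d)>0$ by
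\begin{equation}\label{eq:sigma}
\sigma^2:=\frac{(\lambda-1)(\lambda-2)}{4+(2d+1)(\lambda-2)}.
\end{equation}
This is the constant proposed in \cite{PS}. It satisfies $\sigma^2\sim2^{-d-3/2}$ as $d\to\infty$. Let $f$ be uniform in $\Hom(P_{n,d},0)$. Our first result sharpens the estimates for the mean range and the variance in \cite[Theorems 2.3 and 2.4]{PS}.

\begin{thm}\label{thm:line}
There is an absolute constant $C$ such that, for all $n,d\ge1$ and $1\le k\le n$,
\[ \Big|\E|\Rng(f)|-\sqrt{8/\pi}\,\sigma\sqrt n\Big|\le C\qquad\text{and}\qquad\Big|\sqrt{\Var(f(k))}-\sigma\sqrt k\Big|\le C. \]
\end{thm}

The error cannot be improved to $o(1)$, since the range has size $3$ with high probability when $n2^{-d}\to0$. The second result is Conjecture A.

\begin{thm}\label{thm:line-limit}
If $d-\log_2n\to-\infty$, then $f(nt)/(\sigma(d)\sqrt n)\Rightarrow W(t)$.
\end{thm}

\subsection{Homomorphisms on the torus}

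Let $n$ be even, let $f$ be uniform in $\Hom(T_{n,d},0)$, and put $f(n):=0$.

\begin{thm}\label{thm:torus}
There is an absolute constant $C$ such that, for all even $n\ge2$ and all $d\ge1$,
\[ \Big|\E|\Rng(f)|-\sqrt{\pi/2}\,\sigma\sqrt n\Big|\le C. \]
If $d-\log_2n\to-\infty$, then $f(nt)/(\sigma(d)\sqrt n)\Rightarrow W^\circ(t)$.
\end{thm}

\subsection{Lipschitz functions on the line}

Let $f$ be uniform in $\Lip(P_{n,d},0)$. The next theorem refutes the lower bound in Conjecture B, as one sees by taking $n=d^3$.

\begin{thm}\label{thm:lip-var}
There are absolute constants $C,c>0$ such that, for all $n,d\ge1$,
\[ c(kd^{-3}+1)\le\Var(f(k))\le C(kd^{-3}+1),\qquad1\le k\le n. \]
\end{thm}

Thus the transition occurs at $d$ of order $n^{1/3}$. To describe both sides of it, let $\omega=0.2784\ldots$ be the solution of $\omega e^{1+\omega}=1$, and set
\[ \kappa:=\frac{1+\omega}{4\omega}=1.147\ldots. \]

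\head{The subcritical regime} Here $nd^{-3}\to\infty$, and $d$ may be bounded or unbounded.

\begin{thm}\label{thm:lip-limit}
There are numbers $s(d)>0$, with $s(d)^2\sim\kappa d^{-3}$ as $d\to\infty$, such that if $nd^{-3}\to\infty$ then
\[ \frac{f(nt)}{s(d)\sqrt n}\Rightarrow W(t),\qquad\Var(f(n))\sim s(d)^2n,\qquad\E\osc(f)\sim\sqrt{8/\pi}\,s(d)\sqrt n. \]
\end{thm}

\head{The critical and supercritical regimes} Here $nd^{-3}$ has a finite limit, which is positive in the first case and zero in the second.

\begin{thm}\label{thm:lip-critical}
If $nd^{-3}\to\gamma\in[0,\infty)$, then $\osc(f)\Rightarrow1+\sqrt{\kappa\gamma}\,\osc(W)$.
\end{thm}

\head{Policy on constants} The letters $C,c$ stand for positive absolute constants that may differ between occurrences, and a subscript indicates dependence on a parameter. The constants implicit in $O(\cdot)$ and $\asymp$ are absolute. Intervals of vertices are intervals of integers. Results of \cite{PS} are numbered as in its arXiv version.

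\section{Preliminaries}

We begin with a Fourier estimate of a classical type (compare \cite{vB}). It exploits the fact that the third cumulant does not affect the mean of an even function to first order.

\begin{lemma}\label{lem:abs}
Let $X$ be a sum of independent centered variables $X_1,\dots,X_m$, with $v:=\Var(X)>0$, and let $\Lambda:=v^{-2}\sum_i\E X_i^4$. Then
$\big|\E|X|-\sqrt{2v/\pi}\big|\le C\sqrt v\min\{1,\Lambda\}$.
\end{lemma}

\begin{proof}
We may assume that $v=1$ and $\Lambda\le1$. Let $\phi_i$ and $\phi$ be the characteristic functions of $X_i$ and $X$. Then
\[ \E|X|-\sqrt{2/\pi}=\frac2\pi\int_0^\infty\big(e^{-\theta^2/2}-\operatorname{Re}\phi(\theta)\big)\frac{d\theta}{\theta^2}. \]
For $\theta\le\Lambda^{-1/4}$ we have $\theta^2\E X_i^2\le1$, so that
\[ \phi(\theta)=\exp\Big(-\frac{\theta^2}2-\frac{\mathrm i\theta^3}6\sum_i\E X_i^3+O(\Lambda\theta^4)\Big). \]
Since $(\sum\E X_i^3)^2\le\Lambda$, this gives $|\operatorname{Re}\phi-e^{-\theta^2/2}|\le C\Lambda(\theta^4+\theta^6)e^{-\theta^2/2}$. Hence this range contributes $O(\Lambda)$.

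Next, $|\phi|\le\psi:=\exp(-\frac12\sum_i(1-|\phi_i|^2))$. Taylor expansion gives $\sum_i(1-|\phi_i|^2)\ge\theta^2-\Lambda\theta^4/3$, so $\psi(\theta)\le e^{-\theta^2/3}$ for $|\theta|\le T:=\Lambda^{-1/2}$. The function $\psi$ is the characteristic function of a compound Poisson law, and $K(\theta):=(1-|\theta|/T)_+$ has a non-negative Fourier transform. Therefore $\int\psi(\theta)K(\theta-a)\,d\theta\le\int\psi K\le C$ for all $a$, and $\psi$ has integral at most $C$ on each interval of length $T$. So the range $\theta>\Lambda^{-1/4}$ contributes at most $C\int_{\Lambda^{-1/4}}^\infty e^{-\theta^2/3}d\theta+CT^{-2}\le C\Lambda$.
\end{proof}

\begin{prop}\label{prop:range}
Let $a_1,\dots,a_m\in\R$, put $A_j:=\sum_ia_i^j$, and let $N>0$. Let $\Sigma=(\Sigma_0,\dots,\Sigma_m)$ be the partial sums of the $a_i$ taken in uniformly random order, and suppose that either
\begin{enumerate}[(i)]
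\item the $a_i$ are first multiplied by independent uniform signs, and $\Theta:=\sqrt{8/\pi}$; or
\item $A_1=0$, and $\Theta:=\sqrt{\pi/2}$.
\end{enumerate}
Then $\big|\E\osc(\Sigma)-\Theta\sqrt N\big|\le C\big(|A_2-N|+\sqrt{A_4}\big)/\sqrt N$.
\end{prop}

\begin{proof}
The case $A_2=0$ is trivial. Kac's identity \cite{Kac} for exchangeable increments, $\E\max_j\Sigma_j=\sum_{j=1}^m\E[(\Sigma_j)_+]/j$, gives $\E\osc(\Sigma)=\sum_{j=1}^m\E|\Sigma_j|/j$. Let $X_q$ be the value of $\Sigma$ at an independent $\Bin(m,q)$ time. Since $\int_0^1\Pr(\Bin(m,q)=j)\,dq/q=1/j$,
\[ \E\osc(\Sigma)=\int_0^1\E|X_q|\,\frac{dq}q. \]
With independent Bernoulli($q$) variables $B_i$, the law of $X_q$ is that of $\sum\pm B_ia_i$ in case (i), and that of $\sum(B_i-q)a_i$ in case (ii). (For $q=1/2$, this device appears in \cite[Section 3]{PS}, where it is credited to Kozma.) Put $u:=q$ in case (i) and $u:=q(1-q)$ in case (ii). Lemma~\ref{lem:abs} gives
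\[ \big|\E|X_q|-\sqrt{2uA_2/\pi}\big|\le C\min\big\{\sqrt{uA_2},\ A_4u^{-1/2}A_2^{-3/2}\big\}. \]
In both cases $\int_0^1\sqrt{2u/\pi}\,dq/q=\Theta$. The error integrates to at most $C\sqrt{A_4/A_2}$: on $q\le1/2$ split the integral at $A_4/A_2^2$, and on $q>1/2$ bound the minimum by the geometric mean. Finally, $|\sqrt{A_2}-\sqrt N|\le|A_2-N|/\sqrt N$, and $\sqrt{A_4}\le A_2$ implies that $\sqrt{A_4/A_2}\le\sqrt{A_4/N}+|\sqrt{A_2}-\sqrt N|$.
\end{proof}

The next lemma reduces an invariance principle to a law of large numbers.

\begin{lemma}\label{lem:signs}
For each $n$, let $y_1,\dots,y_n\ge0$ be random, and let $\{j:y_j>0\}$ be randomly partitioned into groups of consecutive elements of this set. Given these data, give the groups independent uniform signs, and let $\epsilon_j$ be the sign of the group of $j$. Put
\[ H(k):=\sum_{j\le k}\epsilon_jy_j,\qquad V(k):=\sum_{\text{groups }\cC}\Big(\sum_{j\in\cC,\,j\le k}y_j\Big)^2,\qquad\chi:=\max_{\cC}\sum_{j\in\cC}y_j. \]
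Then $\E H(k)^2=\E V(k)$. If $\chi/b_n\to0$ and $V(\lfloor nt\rfloor)/b_n^2\to t$ in probability for every $t\in[0,1]$, then $H(nt)/b_n\Rightarrow W(t)$.
\end{lemma}

\begin{proof}
Condition on the $y_j$ and the groups. The signed group totals are independent, centered and bounded by $\chi$, so Lindeberg's condition holds. By Prokhorov's invariance principle \cite{Pro}, their partial sum process, parametrized by its variance and rescaled by $b_n$, converges to Brownian motion. Its value at time $V(k)$ is within $\chi$ of $H(k)$. As $V$ is monotone, $V(\lfloor nt\rfloor)/b_n^2\to t$ uniformly in $t$.
\end{proof}

On the torus we use the following counterpart.

\begin{thm}[{\cite[Theorem 24.1]{Bil}}]\label{thm:exch}
For each $n$, let $X_1,\dots,X_m$ be exchangeable, where $m=m(n)$. If $\sum X_i\to0$, $\sum X_i^2\to1$ and $\max|X_i|\to0$ in probability, then the interpolated process $\sum_{i\le mt}X_i$ converges in distribution to $W^\circ(t)$.
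\end{thm}

Lastly, we recall two facts on the uniform measure on a symmetric convex body \cite{Bor}. Every non-zero linear functional has an even log-concave density. Moreover, if a seminorm is at most $a$ with probability at least $2/3$, then it exceeds $ta$ with probability at most $Ce^{-ct}$. Hence, for seminorms of a uniform Lipschitz function, convergence in distribution implies convergence of all moments.

\section{Homomorphisms on the Line}\label{sec:line}

We show that the jumps of a homomorphism form a renewal process, up to a density bounded above and below by absolute constants. In this section and the next, $N:=\sigma^2n$.

\subsection{Definitions}

Following \cite[Section 4]{PS}, the \emph{average height} is given by $h(0):=0$, by $h(k):=h(k-1)$ if $|f(k)-h(k-1)|\le1$, and by $h(k):=f(k-1)$ otherwise. Thus $|f-h|\le1$ and $\big||\Rng(f)|-\osc(h)\big|\le3$. The set of \emph{jumps} is $S:=\{k:h(k)\ne h(k-1)\}$. A \emph{chain} is a maximal run of jumps with successive distances exactly $D$, and its \emph{length} is its number of jumps. We use the following results \cite[Claim 4.3, Lemma 4.4, Corollary 4.5]{PS}.

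The possible values of $S$ are the sets $\{s_1<\dots<s_t\}\subset[1,n]$ in which $s_1$ is even and all gaps are odd and at least $D$. The number of homomorphisms with this jump set is
\begin{equation}\label{eq:count}
2^{(d+1-s_1/2)_++\lceil(n-t)/2\rceil-dt},
\end{equation}
where $s_1:=\infty$ if $t=0$. Given $S$, the increments of $h$ at the jumps are signs that are constant on each chain, and independent and uniform across chains.

Let $p:=1-2/\lambda$. The equation for $\lambda$ reads $p=\lambda^{-D/2}=2^{-D/2}(1-p)^{D/2}$. Hence $p\le2^{-D/2}$, $(1-p)^D\ge c$ and $p\asymp2^{-d}$. Define an infinite renewal process $\mathcal R$ as follows. Its first point satisfies
\[ \Pr(s_1=2i)\propto2^{(d+1-i)_+}(1-p)^i,\qquad i\ge1, \]
and its independent gaps equal $D+2j$ with probability $p(1-p)^j$, $j\ge0$.

Let $t_i$ be the length of the $i$-th chain of $\mathcal R$, and let $D+2g_i$ be the gap after it. These variables are independent, with
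\begin{equation}\label{eq:tg}
\Pr(t_i=j)=(1-p)p^{j-1},\qquad\Pr(g_i=j)=p(1-p)^{j-1},\qquad j\ge1.
\end{equation}
The distance from the start of the $i$-th chain to the start of the next is $\tau_i:=Dt_i+2g_i$. We have $b:=\E t_i^2=(1+p)/(1-p)^2\asymp1$ and $\E\tau_i=D/(1-p)+2/p$. Comparing with \eqref{eq:sigma}, we find that
\[ \sigma^2=b/\E\tau_i\asymp p. \]
Finally, set $\nu(k):=\min\{m\ge1:\tau_1+\dots+\tau_m\ge k\}$ and
\[ \Gamma_m:=\max_{j\le m}\Big|\sum_{i\le j}(t_i^2-b)\Big|+\max_{j\le m}\Big|\sum_{i\le j}(\sigma^2\tau_i-b)\Big|+\Big(\sum_{i\le m}(t_i^4+\sigma^4\tau_i^2)\Big)^{1/2}. \]

\subsection{Main lemmas}

\begin{lemma}\label{lem:renewal}
For all $I\subset[1,n]$ we have $\Pr(S=I)\asymp\Pr(\mathcal R\cap[1,n]=I)$.
\end{lemma}

\begin{proof}
The normalizing constant in the law of $s_1$ is of order $2^d$. Using $(1-p)^D\ge c$, we see that $s_1$ and the gaps each exceed $r\ge0$ with probability $\asymp(1-p)^{r/2}$. For a possible value $I=\{s_1<\dots<s_t\}$ with $t\ge1$, it follows that
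\begin{align*}
\Pr(\mathcal R\cap[1,n]=I)&\asymp2^{-d+(d+1-s_1/2)_+}\,p^{t-1}(1-p)^{(n-D(t-1))/2}\\
&\asymp2^{(d+1-s_1/2)_+-Dt/2}(1-p)^{n/2}.
\end{align*}
The last expression is also correct for $I=\emptyset$. Up to a bounded factor, it is $\lambda^{-n/2}$ times \eqref{eq:count}. Summing over $I$ gives $|\Hom(P_{n,d},0)|\asymp\lambda^{n/2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:gamma}
We have $\E\Gamma_{\nu(k)}^2\le C(1+\sigma^2k)$ and $\E[(N/\nu(n))^3]\le C$.
\end{lemma}

\begin{proof}
The variables $t_i$ and $\sigma^2\tau_i$ have exponential tails, uniformly in $d$, and $\sigma^2\tau_i$ has mean $b\ge1$. Wald's identity for $\min\{\sigma^2\tau_i,1\}$ gives $\E\nu(k)\le C(1+\sigma^2k)$. Doob's inequality and Wald's identities give $\E\Gamma_{\nu(k)}^2\le C\,\E\nu(k)$. The second claim follows from the Chernoff bound $\Pr(\nu(n)\le cN)\le e^{-cN}$.
\end{proof}

\subsection{Proof of theorems}

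We prove Theorems~\ref{thm:line} and~\ref{thm:line-limit}. Let $V(k):=\sum_\cC|\cC\cap[1,k]|^2$ and $A_4:=\sum_\cC|\cC|^4$, where the sums are over the chains of $S$.

First consider these quantities for $\mathcal R\cap[1,n]$. Let $m\le\nu(k)$ be the number of chains that start in $[1,k]$. If $m\ge1$, then
\[ \sum_{i<m}t_i^2\le V(k)\le\sum_{i\le m}t_i^2\qquad\text{and}\qquad\sum_{i<m}\tau_i\le k-s_1<\sum_{i\le m}\tau_i. \]
Hence $|V(k)-\sigma^2k|\le2\Gamma_{\nu(k)}+\sigma^2s_1+C$, and this also holds if $m=0$. Moreover, $\sqrt{A_4}\le\Gamma_{\nu(n)}$ and $\E[\sigma^2s_1]\le C$. By Lemmas~\ref{lem:renewal} and~\ref{lem:gamma}, the random homomorphism satisfies
\begin{equation}\label{eq:lineLLN}
\E|V(k)-\sigma^2k|\le C(1+\sigma\sqrt k)\qquad\text{and}\qquad\E\sqrt{A_4}\le C(1+\sqrt N).
\end{equation}

Since $\E h(k)^2=\E V(k)$ and $|f-h|\le1$, the variance estimate follows. If $N\to\infty$, then \eqref{eq:lineLLN} verifies the hypotheses of Lemma~\ref{lem:signs} with $b_n=\sqrt N$, because $\chi^2\le\sqrt{A_4}$. This proves Theorem~\ref{thm:line-limit}.

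It remains to estimate the range. If $N\le1$, then $\E\osc(h)\le\E V(n)\le C$. Suppose that $N>1$. Permuting the lengths of the chains, while keeping $s_1$ and the gaps between chains, does not change \eqref{eq:count}. So, given their multiset, the lengths come in uniformly random order. As $h$ is monotone along each chain, $\osc(h)$ is the oscillation of the partial sums of the signed lengths. We apply Proposition~\ref{prop:range}(i) with $A_2=V(n)$ and take expectations, using \eqref{eq:lineLLN}. \qed

\section{Homomorphisms on the Torus}

On the torus, the chains must fill a cycle of length $n$, and their signed lengths must sum to zero. We show that these two conditions change the expectation of $\Gamma_m$ by at most a constant factor.

\subsection{The structure of a homomorphism}

In \cite[Section 5]{PS}, an average height $h$ with $|f-h|\le1$ is defined on the torus, and with it the jump set $S$ and its chains. We use the following description \cite[Claim 5.1, Lemmas 5.2 and 5.3]{PS}. A non-empty set $I$, with signs attached to its elements, occurs as the set of jumps with the increments of $h$ there if and only if its cyclic gaps are odd and at least $D$, and the signs are constant on chains and sum to zero. If $I$ has $m$ chains, the number of corresponding homomorphisms is $2^{(n-D|I|)/2-m}$. There are $2^{n/2+1}-2$ homomorphisms without jumps.

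On the event $S\ne\emptyset$, mark a uniformly chosen chain and let $u$ be its first jump. Starting from this chain, list the triples $(t_i,g_i,\epsilon_i)$, $1\le i\le m$, where $t_i$ is the length of the $i$-th chain, $D+2g_i$ is the next gap and $\epsilon_i$ is the sign. The possible lists are those in
\[ E_m:=\Big\{\sum_{i\le m}\tau_i=n,\ \sum_{i\le m}\epsilon_it_i=0\Big\}. \]
A position $u$ and a list in $E_m$ correspond to $\prod_i2^{g_i-1}$ homomorphisms.

Let $\Pr_0$ be the law of independent triples with distribution \eqref{eq:tg} and uniform signs. It gives a single triple the probability $\frac12p^{t}(1-p)^{g}=2^{g-1}\lambda^{-\tau/2}$. Therefore, given $S\neq\emptyset$, the position $u$ is uniform and independent of the list, and a list in $E_m$ has probability $1/(m\mathcal Z)$ times its $\Pr_0$-probability, where
\begin{equation}\label{eq:Ztorus}
\mathcal Z:=\sum_{m\ge1}\frac{\Pr_0(E_m)}m=\frac{|\{S\ne\emptyset\}|}{n\lambda^{n/2}}.
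\end{equation}
In particular, the triples are exchangeable given $m$.

\begin{lemma}\label{lem:torus}
If $N\ge C$, then $\Pr(S=\emptyset)\le Ce^{-cN}$ and $\E[\Gamma_m\mid S\ne\emptyset]\le C\sqrt N$.
\end{lemma}

\begin{proof}
We first show that $\mathcal Z\ge cpN^{-3/2}$. Fix an even $m$ with $|bm-N|\le\sqrt N$. There are at least $c\sqrt N$ such values. By Chebyshev's inequality, with probability at least $1/2$ both $\sum_{i\le m/2}(t_i-\E_0t_i)$ and $\sum_{i\le m/2}\epsilon_it_i$ are at most $C\sqrt m$ in absolute value. The second half of the list is an independent copy of the first, and the signs are symmetric. The Cauchy--Schwarz inequality thus gives
\[ \Pr_0\Big(\sum_{i\le m}\epsilon_it_i=0,\ \Big|\sum_{i\le m}(t_i-\E_0t_i)\Big|\le C\sqrt m\Big)\ge\frac c{\sqrt m}. \]
On this event, $r:=(n-D\sum t_i)/2$ is an integer and $|pr-m|\le C\sqrt m$. By Stirling's formula,
\[ \Pr_0(g_1+\dots+g_m=r)=p\,\Pr(\Bin(r-1,p)=m-1)\ge cp/\sqrt m. \]
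So $\Pr_0(E_m)\ge cp/N$, and the bound on $\mathcal Z$ follows. By \eqref{eq:Ztorus}, it yields $\Pr(S=\emptyset)\le C\sqrt N(1-p)^{n/2}\le Ce^{-cN}$.

By Erd\H os's inequality \cite{Erd}, given the $t_i$, we have $\sum_{i\le m}\epsilon_it_i=0$ with probability at most $C/\sqrt m$. Hence
\[ \E[\Gamma_m\mid S\ne\emptyset]\le\frac Cp\sum_m\Big(\frac Nm\Big)^{3/2}\E_0\Big[\Gamma_m;\ \sum_{i\le m}\tau_i=n\Big]. \]
Condition on all variables except $g_m$. At most one value $r$ of $g_m$ makes $\sum_{i\le m}\tau_i=n$, and $\Pr_0(g_m=r)=p\,\Pr_0(g_m\ge r)$. If $g_m\ge r$, then $\nu(n)=m$, and lowering $g_m$ to $r$ increases $\Gamma_m$ by at most $\sigma^2\tau_m\le\Gamma_m$. The last expectation is therefore at most $2p\,\E_0[\Gamma_m;\nu(n)=m]$. Summing over $m$, we obtain the bound $C\,\E_0[(N/\nu(n))^{3/2}\Gamma_{\nu(n)}]$. This is at most $C\sqrt N$ by the Cauchy--Schwarz inequality and Lemma~\ref{lem:gamma}.
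\end{proof}

\subsection{Proof of Theorem \ref{thm:torus}}

For bounded $N$, the expected range is bounded by \cite[Theorem 2.8]{PS}. Let $N$ be large. By Lemma~\ref{lem:torus}, we may condition on $S\ne\emptyset$. Since $\sum\sigma^2\tau_i=N$, we have $|\sum t_i^2-N|\le\Gamma_m$, and also $(\sum t_i^4)^{1/2}\le\Gamma_m$. The estimate for the range now follows from Proposition~\ref{prop:range}(ii), applied to the numbers $\epsilon_it_i$, and Lemma~\ref{lem:torus}.

If $N\to\infty$, then $\Gamma_m/N\to0$ in probability. So Theorem~\ref{thm:exch} applies, conditionally on $m$, to the variables $\epsilon_it_i/\sqrt N$. Moreover,
\[ \max_{j\le m}\Big|\frac1n\sum_{i\le j}\tau_i-\frac jm\Big|\le\frac{2\Gamma_m}N. \]
Hence $(h(u-1+nt)-h(u-1))/\sqrt N\Rightarrow W^\circ(t)$. This process is determined by the list, so it is independent of $u$. Extend it periodically. The map $(\phi,a)\mapsto\phi(a+\cdot)-\phi(a)$ is continuous on periodic continuous functions, and for each $a$ it preserves the law of the periodically extended bridge. Thus $(h(nt)-h(0))/\sqrt N\Rightarrow W^\circ(t)$. Since $|f-h|\le1$, the proof is complete. \qed

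\section{Lipschitz Functions on the Line}

In this section $f$ is uniform in $\Lip(P_{n,d},0)$, unless stated otherwise. We define a window that follows $f$ and moves only when it must. We compute the law of its moves, compare this law with a simpler one when $d$ is large, and treat fixed $d$ separately by a transfer operator.

\subsection{Definitions}

Let $f\colon\{0,\dots,n\}\to\R$, and let $J_0=[\alpha_0,\beta_0]$ be an interval of length at most $2$ that contains $f(0)$. Unless stated otherwise, $J_0=\{0\}$. For $k\ge1$, define the \emph{window} $J_k=[\alpha_k,\beta_k]$ by
\[ \alpha_k:=\min\{\beta_{k-1}-1,\ f(k)\},\qquad\beta_k:=\max\{\alpha_{k-1}+1,\ f(k)\}. \]
Let $h(k)$ be its midpoint and $\ell_k$ its length. The interval $J_k^*:=[\beta_k-1,\alpha_k+1]$ consists of the points within distance $1$ of all of $J_k$, and for Lipschitz $f$ the window $J_k$ is the convex hull of $J_{k-1}^*$ and $f(k)$. For homomorphisms, $h$ is the average height of Section~\ref{sec:line}. Put
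\[ x_k^+:=\beta_k-\alpha_{k-1}-1\ge0,\qquad x_k^-:=\beta_{k-1}-1-\alpha_k\ge0,\qquad x_k:=x_k^++x_k^-. \]
Then
\begin{equation}\label{eq:hl}
h(k)-h(k-1)=\tfrac12(x_k^+-x_k^-),\qquad\ell_k+\ell_{k-1}=2+x_k.
\end{equation}
We say that $k$ is a \emph{positive jump} if $x_k^+>0$, in which case $f(k)=\beta_k$. It is a \emph{negative jump} if $x_k^->0$, in which case $f(k)=\alpha_k$. Let $S$ be the set of jumps. The \emph{mass} of a set of vertices is the sum of the $x_k$ over it.

The \emph{chains} are the connected components of $S$ in $P_{n,d}$. A vertex lying between two adjacent vertices is adjacent to one of them, so each chain consists of consecutive elements of $S$.

Finally, let $\cN(j):=\{j+1,j+3,\dots,j+D\}\cap[1,n]$ and
\[ I_j:=\Big[\alpha_j+\sum_{k\in\cN(j)}x_k^+,\ \beta_j-\sum_{k\in\cN(j)}x_k^-\Big],\qquad w_j:=\ell_j-\sum_{k\in\cN(j)}x_k. \]
Thus $w_j$ is the length of $I_j$ when this interval is non-empty.

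\subsection{The structure of a Lipschitz function}

\begin{lemma}\label{lem:structure}
The function $f$ is Lipschitz on $P_{n,d}$ if and only if $f(j)\in I_j$ for all $0\le j\le n$. In this case:
\begin{enumerate}[(a)]
\item no positive jump is adjacent to a negative jump;
\item $0\le w_k\le\ell_k\le2$ and $x_k\le2$, and no jump is both positive and negative;
\item if $0\le k-j\le D$, then $f(j)\in J_k$ for even $k-j$, and $f(j)\in J_k^*$ for odd $k-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the symmetry $f\mapsto-f$, it suffices to treat one of each pair of mirror-image statements. For $k\in\cN(j)$, the definitions give
\begin{equation}\label{eq:telescope}
\beta_k=\alpha_j+1+x_{j+1}^+-x_{j+2}^-+x_{j+3}^+-\dots+x_k^+.
\end{equation}
If $f(j)\in I_j$, then \eqref{eq:telescope} gives $f(k)\le\beta_k\le f(j)+1$. This proves the ``if'' part. It also proves (c) for odd $k-j$, and the even case follows from $f(k)\in J_k$ and $J_{k-1}^*\subset J_k$.

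Now let $f$ be Lipschitz. Suppose that $x_j^->0$ and $x_k^+>0$ for some $k\in\cN(j)$, and take such a pair with $k-j$ minimal. Then the negative terms in \eqref{eq:telescope} vanish, so $f(k)=\beta_k>\alpha_j+1=f(j)+1$. This contradiction proves (a).

Given $j$, let $k$ be the last positive jump in $\cN(j)$. By (a), the negative terms in \eqref{eq:telescope} vanish, so
\[ f(j)\ge f(k)-1=\alpha_j+\sum_{i\in\cN(j)}x_i^+. \]
If there is no such $k$, this bound just says that $f(j)\ge\alpha_j$. Hence $f(j)\in I_j$.

In particular $w_j\ge0$, so $x_k\le\ell_{k-1}$ and $\ell_k\le2$ by \eqref{eq:hl}. If $x_k^+$ and $x_k^-$ were both positive, we would have $\alpha_{k-1}+1<f(k)<\beta_{k-1}-1$, contradicting $\ell_{k-1}\le2$.
\end{proof}

So each chain has a sign. By \eqref{eq:hl}, the numbers $\ell_j$ and $w_j$ depend only on $J_0$ and $(x_k)$, and not on the signs.

\begin{cor}\label{cor:volume}
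Fix $J_0\ni0$, a set $S\subset[1,n]$ and a sign for each of its chains. Under Lebesgue measure on the functions in $\Lip(P_{n,d},0)$ with these jumps and signs, the vector $(x_k)_{k\in S}\in(0,\infty)^S$ has density
\begin{equation}\label{eq:density}
\one\{0\in I_0\}\,\one\{w_j\ge0\text{ for all }j\}\prod_{j\in[1,n]\setminus S}w_j.
\end{equation}
If $J_0=\{0\}$ and $f$ is uniform, then there are no jumps in $\cN(0)$ and, given $(x_k)$, the signs of the chains are independent and uniform.
\end{cor}

\begin{proof}
On this set of functions, the map $f\mapsto((x_k)_{k\in S},(f(j))_{j\in[1,n]\setminus S})$ is affine and triangular, with diagonal entries $\pm1$. So it preserves volume. By Lemma~\ref{lem:structure}, its image is contained in the set where $0\in I_0$, all $w_j\ge0$, and $f(j)\in I_j$ for $j\notin S$.

Conversely, take a point of this set. Compute $\alpha_k,\beta_k$ from the $x_k^\pm$, and put $f(k):=\beta_k$ at positive jumps and $f(k):=\alpha_k$ at negative jumps. Since the signs are constant on chains, each of these values is an endpoint of the non-empty interval $I_k$. Thus $f(j)\in I_j\subset[\alpha_j,\beta_j]$ for all $j$. By induction, these intervals are the windows of $f$, and $f$ is Lipschitz by Lemma~\ref{lem:structure}. Integrating out the values off $S$ gives \eqref{eq:density}.

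If $J_0=\{0\}$, then $0\in I_0$ means that $x_k=0$ on $\cN(0)$. So \eqref{eq:density} does not depend on the signs.
\end{proof}

We record two identities. Summing the second relation in \eqref{eq:hl}, and counting the $j\ge1$ with $k\in\cN(j)$, we get
\begin{equation}\label{eq:sumw}
\sum_{j=1}^n(w_j-1)=\frac{\ell_n-\ell_0}2-\sum_{k=1}^n\theta_kx_k,\qquad\theta_k:=\min\{\lfloor k/2\rfloor,d+1\}-\tfrac12.
\end{equation}
Note that $\theta_k=D/2$ for $k>D$. Also, with $x_k:=0$ for $k>n$,
\begin{equation}\label{eq:wstep}
w_{j+2}-w_j=x_{j+2}-x_{j+D+2}.
\end{equation}

\subsection{Comparison with a Widom--Rowlinson model}

Let $Z_n$ be the volume of $\Lip(P_{n,d},0)$, with $Z_0:=1$. Using increments as coordinates and deleting edges, we see that $Z_{m+n}\le Z_mZ_n$. Also $Z_n\ge1$, since the cube $[-\frac12,\frac12]^n$ consists of Lipschitz functions. So $\rho:=\lim Z_n^{1/n}$ exists and $Z_n\ge\rho^n\ge1$.

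Put $\delta:=\frac12(d+1)^{-2}$, and call an edge $ij$ \emph{slack} if $|f(i)-f(j)|\le1-\delta$. The density of $f(i)-f(j)$ is even, log-concave and supported on $[-1,1]$, so an edge fails to be slack with probability at most $\delta$. Hence
\begin{equation}\label{eq:slack}
\text{any given $(d+1)^2$ edges are all slack with probability at least $1/2$.}
\end{equation}

\begin{lemma}\label{lem:glue}
For all $n,d\ge1$ we have $\rho^n\le Z_n\le Cd^4\rho^n$.
\end{lemma}

\begin{proof}
Consider the functions for which all edges inside $[0,D]$ are slack. By \eqref{eq:slack}, they have volume at least $Z_n/2$. The minimum and maximum of $f$ over the even vertices of $[0,D]$ lie in $[-2,2]$. Sort the functions into $C\delta^{-2}$ classes by rounding these two numbers down to multiples of $\delta$.

If $f$ and $g$ are in the same class, then the function equal to $f(j)$ at $j\ge0$ and to $g(j)$ at $-j$ is Lipschitz on $[-n,n]$. Indeed, if $i,j\le D$ with $i$ even and $j$ odd, then $|f(j)-g(i)|\le(1-\delta)+\delta$, and the same holds with $f$ and $g$ exchanged. By the Cauchy--Schwarz inequality, $Z_{2n}\ge Z_n^2/A$ with $A:=Cd^4$. Iterating gives $Z_{2^in}/A\ge(Z_n/A)^{2^i}$, and so $\rho^n\ge Z_n/A$.
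\end{proof}

Until the end of Section~\ref{sec:large}, we assume that $d\ge d_0$, where $d_0$ is a large absolute constant. Set
\[ z:=2/D,\qquad L:=d^{4/3}. \]
For an interval $I$ of vertices, give each of the coordinates $x_k^+,x_k^-$, $k\in I$, the measure $\delta_0+e^{-x/z}\one_{x>0}\,dx$. Restrict the product measure to the configurations in which no positive jump is adjacent to a negative jump. Let $Y_{|I|}$ be the total mass, and let $Q_I$ be the normalized measure. Clearly $Y_{m+m'}\le Y_mY_{m'}$.

Under $Q_I$, the positions of the jumps form a two-species model of Widom--Rowlinson type \cite{WR} with activity $z$, and their sizes are independent exponential variables of mean $z$. The independence of the signs of chains is familiar from the cluster representation of such models \cite{CCK}. We allow a vertex to be a jump of both kinds under $Q_I$. Given all the others, each coordinate is positive with probability at most $z$. Thus the set of jumps is stochastically dominated by a Bernoulli($2z$) set.

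\begin{lemma}\label{lem:upper}
Let $n\ge D$ and $I:=(D,n]$, and let $F\ge0$ be a function of $(x_k^\pm)_{k\in I}$. For any initial interval $J_0\ni0$,
\[ \int_{\Lip(P_{n,d},0)}F\,df\le d^Ce^{C|I|d^{-3/2}}\,Y_{|I|}\,(\E_{Q_I}F^2)^{1/2}. \]
In particular, $Z_D\le d^C$.
\end{lemma}

\begin{proof}
For $j\in S$, let $r_j$ be the least $r\ge1$ such that $j+2r\in S$ or $j+2r>n$. By \eqref{eq:wstep}, $w_{j+2i}\le w_j$ for $1\le i<r_j$. The function $we^{1-w}$ is increasing on $[0,1]$ and at most $1$ on $[0,\infty)$. So, writing $r=r_j$,
\[ e^{1-w_j}\prod_{i=1}^{r-1}w_{j+2i}e^{1-w_{j+2i}}\le\max_{0\le w\le1}w^{r-1}e^{r(1-w)}=e\Big(1-\frac1r\Big)^{r-1}\le e^{1/r}. \]
Multiply these inequalities over $j\in S$, and use $w_j\le e^{w_j-1}$ at the remaining vertices. By \eqref{eq:sumw},
\[ \prod_{j\in[1,n]\setminus S}w_j\le\exp\Big(1-\sum_k\theta_kx_k+\sum_{j\in S}\frac1{r_j}\Big). \]
Insert this in \eqref{eq:density}, and drop the constraints on the vertices $k\le D$ other than $x_k\le2$. These vertices then contribute at most
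\[ \prod_{k=1}^D\Big(1+2e\int_0^2e^{-\theta_kx}dx\Big)\le\prod_{k=1}^D\Big(1+\frac Ck\Big)\le d^C. \]
So the integral is at most $d^CY_{|I|}\E_{Q_I}[Fe^\Xi]$, where $\Xi:=\sum_{j\in S\cap I}1/r_j$.

By the Cauchy--Schwarz inequality, it remains to show that $\E_{Q_I}e^{2\Xi}\le Ce^{C|I|d^{-3/2}}$. As $\Xi$ is increasing in $S$, we may replace $S$ by a Bernoulli($2z$) set. The two parity classes are then independent. Reading one class from right to left, the $r_j$ are the first $K$ terms of a sequence of independent geometric waiting times $r^{(1)},r^{(2)},\dots$. Here $K$ is the number of points in the class, and $K+1$ is a bounded stopping time. Let
\[ a:=\E e^{4/r^{(1)}}\le1+C\big(\E(r^{(1)})^{-2}\big)^{1/2}\le1+C\sqrt z. \]
Optional stopping gives $\E[a^{-K-1}\exp(\sum_{i\le K+1}4/r^{(i)})]=1$. By the Cauchy--Schwarz inequality, $\E\exp(\sum_{i\le K}2/r^{(i)})\le(\E a^{K+1})^{1/2}\le Ce^{C|I|z^{3/2}}$, as required.
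\end{proof}

\begin{lemma}\label{lem:lower}
For all $m\ge0$ we have $Y_m\le d^{C(1+m/L)}\rho^m$.
\end{lemma}

\begin{proof}
By submultiplicativity, we may assume that $1\le m\le L$. Let $n:=D+m$ and $I:=(D,n]$. With $Q_I$-probability at least $1/2$, no vertex is a jump of both kinds, there are at most $Cd^{1/3}$ jumps, and their mass is at most $Cd^{-2/3}$.

Extend such a configuration to $[1,n]$ by a single jump at vertex $2$, of size $x_2\in[1-1/d,1]$. The only neighbor of this vertex in $I$ is $D+2$, so a compatible sign exists. With $J_0=\{0\}$ we have $w_0=0$, $\ell_1=2$ and $\ell_2=x_2$. By \eqref{eq:hl}, $|\ell_j-1|\le Cd^{-2/3}$ for $j\ge2$, and hence $|w_j-1|\le Cd^{-2/3}$ for all $j\ge1$. Therefore, by \eqref{eq:sumw},
\[ \sum_{j\in[1,n]\setminus S}\log w_j\ge\sum_{j=1}^n(w_j-1)-C|S|d^{-2/3}-Cnd^{-4/3}\ge-\frac1z\sum_{k\in I}x_k-C. \]
Corollary~\ref{cor:volume} now gives $Z_{D+m}\ge cY_m/d$. On the other hand, $Z_{D+m}\le Z_DZ_m\le d^C\rho^m$ by Lemmas~\ref{lem:glue} and~\ref{lem:upper}.
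\end{proof}

We arrive at the main comparison. Its cost depends on the length of the interval but not on $n$.

\begin{prop}\label{prop:compare}
Let $I\subset(D,n]$ be an interval and let $F\ge0$ be a function of $(x_k^\pm)_{k\in I}$. Then
\[ \E F\le d^{C(1+|I|/L)}(\E_{Q_I}F^2)^{1/2}. \]
\end{prop}

\begin{proof}
Write $I=(a,a']$. Cut $f$ into its increments on $[0,a-D]$, $[a-D,a']$ and $[a',n]$, and drop the constraints between different pieces. The first piece determines $J_{a-D}$, which has length at most $2$ and contains $f(a-D)$. Given the first piece, apply Lemma~\ref{lem:upper} to the middle piece with this initial interval. We obtain
\[ Z_n\,\E F\le Z_{a-D}\,Z_{n-a'}\,d^Ce^{C|I|d^{-3/2}}Y_{|I|}(\E_{Q_I}F^2)^{1/2}. \]
Now use Lemmas~\ref{lem:glue} and~\ref{lem:lower}, and the fact that $\rho\ge1$.
\end{proof}

\subsection{Main lemmas for large $d$}\label{sec:large}

We divide an interval of vertices into \emph{cells} of $D$ consecutive vertices, the last of which may be shorter. Let $\mu_i$ be the mass of the $i$-th cell, and call the cell \emph{empty} if $\mu_i=0$. Edges join only equal or neighboring cells, so no chain crosses an empty cell. Define
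\[ V_I:=\frac14\sum_{\cC}\Big(\sum_{k\in\cC}(x_k^+-x_k^-)\Big)^2, \]
where $\cC$ ranges over the chains of $S\cap I$. We write $\|\cdot\|_r$ for the $L^r$ norm.

\begin{lemma}\label{lem:Q}
Under $Q_I$, the following hold for every $r\ge2$.
\begin{enumerate}[(a)]
\item $\|\mu_i\|_r\le C_rz$, and any $j$ given cells are all non-empty with probability at most $e^{-cj}$.
\item If $|I|=MD$, then $\|V_I-\E V_I\|_r\le C_rz^2\sqrt M$.
\item If $|I|=MD$ and $d,M\to\infty$, then $\E V_I\sim\kappa|I|d^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The moment bound follows from the domination by a Bernoulli set. Given all other cells, a cell is empty with probability at least $(1+z)^{-2D}\ge e^{-4}$, which gives the second claim.

(b) The contents of the cells form a Markov chain $X$. Let $\Delta_i$ be the martingale difference of $V_I$ obtained by revealing the $i$-th cell. Construct a copy $X'$ that agrees with $X$ before cell $i$, then evolves independently until the first cell that is empty in both copies, and agrees with $X$ afterwards. Then $\Delta_i$ is the conditional expectation of $V_I(X)-V_I(X')$ given the first $i$ cells of $X$.

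Let $\mathcal W$ be the set of cells between the last empty cell before $i$ and the cell where the copies merge. If either does not exist, use the corresponding end of $I$. By the proof of (a), $\Pr(j\in\mathcal W)\le Ce^{-c|i-j|}$. The two copies have the same chains outside $\mathcal W$, so $|V_I(X)-V_I(X')|$ is at most the sum of their squared masses in $\mathcal W$. In either copy,
\[ \Big\|\sum_j\mu_j\one_{\{j\in\mathcal W\}}\Big\|_{2r}\le\sum_j\|\mu_j\|_{4r}\Pr(j\in\mathcal W)^{1/(4r)}\le C_rz. \]
So $\|\Delta_i\|_r\le C_rz^2$, and Burkholder's inequality gives (b).

(c) Take $I=[1,MD]$. Exchanging $x^+$ and $x^-$ on a chain preserves $Q_I$, so $\E V_I=\frac14\E(\sum_k(x_k^+-x_k^-))^2$. The constraints split into two independent systems. One involves $x_k^+$ for even $k$ and $x_k^-$ for odd $k$, and the other involves the remaining coordinates. In each system, the set $\mathcal U$ of jumps is an independent set of the graph, chosen with probability proportional to $z^{|\mathcal U|}$. Hence
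\begin{equation}\label{eq:VU}
\E V_I=\frac{z^2}2\Var(U),\qquad U:=\sum_{k\in\mathcal U}(-1)^k\zeta_k,
\end{equation}
where the $\zeta_k$ are independent standard exponential variables.

A set is independent exactly when its successive gaps lie in $\mathcal G:=\{i\ge1:i\text{ is even or }i>D\}$. Choose $y\in(0,1)$ with $\sum_{i\in\mathcal G}zy^i=1$. Writing $y=e^{-u/D}$, this equation reads $\frac D2(e^{2u/D}-1)=1+e^{-u}$. So $u\to1+\omega$ and $y^D\to\omega$.

Consider the renewal process $s_1<s_2<\cdots$ with $\Pr(s_1=i)=(1-y)y^{i-1}$ for $i\ge1$, and with gap law $\Pr(g=i)=zy^i$ for $i\in\mathcal G$. Then
\[ q:=\Pr(g\text{ is odd})=\frac{y^D}{1+y^D}\to\frac\omega{1+\omega},\qquad\E g=\frac2{1-y^2}+qD\sim D. \]
For $i\ge D$ we have $\Pr(g>i)=zy^{i+1}/(1-y)$. So the probability that the points in $[1,(M+1)D]$ form a given independent set $\mathcal U\subset I$ is $z^{|\mathcal U|}y^{(M+1)D}$. In other words, $\mathcal U$ is the renewal process conditioned to leave cell $M+1$ empty.

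The cells of the renewal process form a Markov chain, which moves from any state to the empty state with probability at least $c$. Let $j:=\lfloor M^{1/3}\rfloor$. By Doeblin's coupling, the conditioning changes the law of the first $M-j$ cells by a density that is uniformly $1+o(1)$. The last $j$ cells contribute $O(j)=o(\sqrt M)$ to $U$ in $L^2$. It therefore suffices to find the variance of the sum $U_0$ over the first $M-j$ cells, without the conditioning.

Let $\epsilon_i:=(-1)^{s_i}$. Since $\E[\epsilon_{i+1}\mid s_1,\dots,s_i]=(1-2q)\epsilon_i$, the process
\[ \mathcal M_i:=\sum_{l\le i}\epsilon_l\zeta_{s_l}+\Big(\frac1{2q}-1\Big)\epsilon_i \]
is a martingale. With $a:=\frac1{2q}-1$, its increments have conditional variance $\E(\zeta+a)^2-a^2=1/q$. Stop it at the index $T$ of the first point beyond $(M-j)D$. By Wald's identity $\E T\sim M$, and $\|U_0-\mathcal M_T\|_2\le C$. So $\Var(U)\sim M/q$. By \eqref{eq:VU},
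\[ \E V_I\sim\frac2{D^2}\cdot\frac{|I|}D\cdot\frac{1+\omega}\omega\sim\kappa|I|d^{-3}.\qedhere \]
\end{proof}

We return to the uniform Lipschitz function. By Corollary~\ref{cor:volume}, we are in the setting of Lemma~\ref{lem:signs}, with $y_j:=\frac12x_j\one_{\{j>D\}}$ and with the traces of the chains on $(D,n]$ as groups. Let $H$, $V$ and $\chi$ be as in that lemma, so that $H(k)=h(k)-h(D)$ for $k\ge D$.

Since $\cN(0)$ contains no jumps, $J_D^*=J_{D-1}$ is the convex hull of $f(0),f(2),\dots,f(D-1)$. In particular $|h(D)|\le1$. Also, $|f(k)|\le2$ for $k\le D$. Hence
\begin{equation}\label{eq:fH}
|f(k)-H(k)|\le2,\qquad0\le k\le n.
\end{equation}

\begin{lemma}\label{lem:LLN}
Divide $(D,n]$ into cells. Then $\|\mu_i\|_8\le Cd^{-0.99}$ and $\E\chi^4\le Cnd^{-3.6}$. Moreover, there is a function $\varepsilon(d)\to0$ such that
\[ \E|V(k)-\kappa kd^{-3}|\le\varepsilon(d)\,kd^{-3}+C/d,\qquad0\le k\le n. \]
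\end{lemma}

\begin{proof}
Let $|I|\le6L$, and let $X$ be a function of the jumps in $I$. Proposition~\ref{prop:compare} gives $\|X\|_{L^r(\Pr)}\le d^{C/r}\|X\|_{L^{2r}(Q_I)}$. Fix $r\ge8$ with $C/r\le0.01$. By Lemma~\ref{lem:Q}(a), we get $\|\mu_i\|_8\le Cd^{-0.99}$. By Proposition~\ref{prop:compare} again, $j$ given consecutive cells are all non-empty with probability at most
\[ d^{C(1+jD/L)}e^{-cj}\le d^Ce^{-cj/2}, \]
since $D\log d/L$ is small.

For a vertex $v\in(D,n]$, let $\chi_v$ be the mass in $(D,n]$ of the chain $\cC$ with $\min\cC\le v\le\max\cC$, and let $\chi_v:=0$ if there is no such chain. This chain can meet cell $i$ only if all cells strictly between cell $i$ and the cell of $v$ are non-empty. By H\"older's inequality,
\begin{equation}\label{eq:chi}
\|\chi_v\|_4\le Cd^{-0.99}\sum_{j\ge0}\min\{1,d^Ce^{-cj}\}^{1/8}\le Cd^{-0.9}.
\end{equation}
Summing $\E\chi_v^4$ over $v$ gives the bound on $\chi$.

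For the last claim we may assume that $k>D$. Let $M:=\lceil d^{1/3}\rceil$. Divide $(D,k]$ into $B\le kd^{-4/3}$ blocks of $M$ cells and one shorter block. For a full block $I$, the first paragraph and Lemma~\ref{lem:Q}(b),(c) give
\[ \E\big|V_I-\kappa|I|d^{-3}\big|\le Cd^{0.01}d^{-2}d^{1/6}+o(|I|d^{-3})=o(|I|d^{-3}). \]
For the shorter block, $\E V_I\le CM^2d^{-1.98}\le C/d$.

A chain contained in one block contributes equally to $V(k)$ and to the sum of the $V_I$. Any other chain meeting $(D,k]$ spans an endpoint $v$ of a block, and contributes between $0$ and $\chi_v^2$ to each. By \eqref{eq:chi},
\[ \E\Big|V(k)-\sum_IV_I\Big|\le C(B+1)d^{-1.8}\le o(kd^{-3})+C/d. \]
Adding these estimates completes the proof.
\end{proof}

Next we show that the window has length close to $1$.

\begin{lemma}\label{lem:length}
For $D\le k\le n$ and $0<\eta\le1$, we have $\Pr(|\ell_k-1|>\eta)\le d^Ce^{-\eta^2d}$.
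\end{lemma}

\begin{proof}
Translate $f$ so that $f(k)=0$. By Lemma~\ref{lem:structure}(c), among the other values of $f$ on $[k-D,k]$, there are $d$ in $J_k$ and $d+1$ in $J_k^*$. These intervals have lengths $\ell_k$ and $2-\ell_k$. Round their endpoints outwards to multiples of $1/d$. There are at most $Cd^2$ outcomes. If $|\ell_k-1|>\eta$, the product of the two rounded lengths is at most $(1+2/d)^2-\eta^2$. So the possible restrictions of $f$ to $[k-D,k]$ have volume at most
\[ Cd^2\big((1+2/d)^2-\eta^2\big)^d\le Cd^2e^{-\eta^2d}. \]
The probability is at most this volume times $Z_{k-D}Z_{n-k}/Z_n$, and the latter factor is at most $Cd^8$ by Lemma~\ref{lem:glue}.
\end{proof}

\subsection{The case of fixed $d$}

\begin{lemma}\label{lem:fixed}
For every $d\ge1$ there is an $s(d)>0$ such that $f(nt)/\sqrt n\Rightarrow s(d)W(t)$ as $n\to\infty$. Moreover, $c_dk\le\Var(f(k))\le C_dk$ for all $1\le k\le n$.
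\end{lemma}

\begin{proof}
Each constraint involves at most $D$ consecutive increments of $f$. Condition on all increments except the $f(j)-f(j-1)$ with $j\le k$ and $j\equiv1\pmod D$. These are then independent and uniform on intervals. Each is involved in at most $(d+1)^2$ constraints, so by \eqref{eq:slack} its interval has length at least $2\delta$ with probability at least $1/2$. Hence $\Var(f(k))\ge\delta^2k/(6D)$.

Group the increments into blocks $\xi_1,\xi_2,\dots$ of length $D$. Each block takes values in a convex body $\mathcal K\subset\R^D$, a copy of $\Lip(P_{D,d},0)$. Let $T(\xi,\xi')$ be the indicator that the concatenation of $\xi$ and $\xi'$ is Lipschitz. All constraints are within a block or between neighboring blocks.

We claim that the iterated kernel $T^4$ is positive on the interior of $\mathcal K\times\mathcal K$. Follow an interior point $\xi$ by a block in which the last two heights are repeated alternately, and then by a block of zero increments. Precede $\xi'$ in the mirror-image way, using the same zero block. All constraints then hold strictly, which proves the claim.

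Jentzsch's theorem \cite[Theorem V.6.6]{Sch} states that the spectral radius of a Hilbert--Schmidt operator with almost everywhere positive kernel is an algebraically simple eigenvalue, that it has positive left and right eigenfunctions, and that all other eigenvalues have smaller modulus. Apply it to $T^4$. After multiplying $T$ by a constant, we obtain positive $\phi,\psi\in L^2(\mathcal K)$ with $T\phi=\phi$, $T^*\psi=\psi$, $\langle\psi,\phi\rangle=1$ and
\begin{equation}\label{eq:gap}
\|T^j-\phi\langle\psi,\cdot\rangle\|\le C_de^{-c_dj}.
\end{equation}

The densities $\psi(\xi_1)T(\xi_1,\xi_2)\cdots T(\xi_{m-1},\xi_m)\phi(\xi_m)$ define a stationary sequence. If $A$ and $A'$ are events in its past and future, separated by $j$ steps, then $\Pr(A\cap A')=\langle\psi_A,T^j\phi_{A'}\rangle$ for some $0\le\psi_A\le\psi$ and $0\le\phi_{A'}\le\phi$. So the sequence is strongly mixing at an exponential rate, by \eqref{eq:gap}.

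For our function $f$, omit the first $j$ blocks, the last $j$ full blocks and the final partial block. The remaining blocks have a density of the same product form, up to normalization, with $\psi$ and $\phi$ replaced by $(T^*)^j1$ and $T^j\phi_0$. Here $\phi_0$ is the volume of admissible partial blocks, which is one of $D$ bounded, almost everywhere positive functions. By \eqref{eq:gap}, this law is within $C_de^{-c_dj}$ of the stationary one in total variation. We take $j:=\lfloor n^{1/4}\rfloor$, so that the omitted blocks change $f$ by $o(\sqrt n)$.

For a bounded, centered, stationary sequence with summable strong mixing coefficients, the variance of the sum of $m$ terms is $(v+o(1))m$ for some $v\ge0$, and the invariance principle holds if $v>0$ \cite{OY}. We apply this to the sums of the increments in the blocks, which are centered by symmetry. If $v=0$, then $f(n)/\sqrt n\to0$ in probability, hence in $L^2$ by log-concavity, contrary to the first paragraph. So the convergence holds with $s(d)^2:=v/D>0$.

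By log-concavity, $\Var(f(n))\sim s(d)^2n$. Finally, the law of $f$ on $[0,k]$ has density at most $Z_kZ_{n-k}/Z_n\le C_d$ with respect to the uniform measure on $\Lip(P_{k,d},0)$. This gives the upper bound for all $k\le n$.
\end{proof}

\subsection{Proof of theorems}

If $3\le n<D$, the graph is unchanged when $d$ is replaced by $\lfloor(n-1)/2\rfloor$, and if $n\le2$ it is unchanged when $d$ is replaced by $1$. This affects the validity of neither Theorem~\ref{thm:lip-var} nor Theorem~\ref{thm:lip-critical}. So for large $d$ we may assume that $n\ge D$. By Lemma~\ref{lem:structure}(c), for $D\le a\le a'\le n$,
\begin{equation}\label{eq:osc}
\osc\big(f|_{[a-D,a']}\big)\le1+\osc\big(h|_{[a,a']}\big)+\max_{a\le k\le a'}|\ell_k-1|.
\end{equation}

\head{The variance} We prove Theorem~\ref{thm:lip-var}. Lemma~\ref{lem:fixed} covers any bounded set of values of $d$, so let $d$ be large. By \eqref{eq:fH},
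\begin{equation}\label{eq:sd}
\big|\sqrt{\Var(f(k))}-\sqrt{\E V(k)}\big|\le2.
\end{equation}
With Lemma~\ref{lem:LLN}, this gives the upper bound, and also the lower bound when $kd^{-3}\ge C$.

It remains to show that $\Var(f(k))\ge c$. Apply \eqref{eq:osc} with $a:=\max\{k,D\}$ and $a':=\min\{a+D,n\}$. The oscillation of $h$ on $[a,a']$ is at most the mass of two cells. So by Lemmas~\ref{lem:LLN} and~\ref{lem:length}, with probability at least $1/2$ the values of $f$ at the neighbors of $k$ lie in an interval of length $3/2$. On this event, given all other values, $f(k)$ is uniform on an interval of length at least $1/2$. Hence $\Var(f(k))\ge1/96$. \qed

\head{The subcritical regime} We prove Theorem~\ref{thm:lip-limit}, with $s(d)$ from Lemma~\ref{lem:fixed}. By \eqref{eq:sd}, $s(d)^2=\lim_n\E V(n)/n$. So Lemma~\ref{lem:LLN} gives $|d^3s(d)^2-\kappa|\le\varepsilon(d)$.

Let $nd^{-3}\to\infty$. Every subsequence has a further subsequence along which $d$ is constant or tends to infinity. In the first case, the convergence to $W$ is Lemma~\ref{lem:fixed}. In the second, Lemma~\ref{lem:LLN} verifies the hypotheses of Lemma~\ref{lem:signs} with $b_n^2=\kappa nd^{-3}$, and \eqref{eq:fH} transfers the conclusion from $H$ to $f$. The asymptotics of the moments follow from log-concavity, since $|f(n)|$ and $\osc(f)$ are seminorms and $\E\osc(W)=\sqrt{8/\pi}$. \qed

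\head{The critical and supercritical regimes} We prove Theorem~\ref{thm:lip-critical}. Here $d\to\infty$ and $n\le C_\gamma d^3$. By Lemma~\ref{lem:length}, $\eta:=\max_{D\le k\le n}|\ell_k-1|$ tends to $0$ in probability. We claim that
\[ |\osc(f)-1-\osc(H)|\le\eta. \]
The upper bound on $\osc(f)$ is \eqref{eq:osc}. For the lower bound, let $k$ be the first maximizer of $h$ in $[D,n]$. If $k>D$, then $k$ is a positive jump, so $f(k)=h(k)+\ell_k/2$. If $k=D$, then $f$ attains the upper endpoint $h(D)+1-\ell_D/2$ of $J_D^*$. In both cases $\max f\ge h(k)+(1-\eta)/2$. The minimum is treated in the same way, and the claim follows.

If $\gamma>0$, then Lemmas~\ref{lem:LLN} and~\ref{lem:signs} give $H(nt)\Rightarrow\sqrt{\kappa\gamma}\,W(t)$. If $\gamma=0$, then $\E V(n)\to0$. As $H$ is monotone along chains, Kolmogorov's inequality, applied conditionally on $(x_k)$, gives $\osc(H)\to0$ in probability. \qed

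\section{Discussion and Open Problems}

\subsection{The Gaussian comparison}

Conjecture B was obtained by comparing the Lipschitz model with a Gaussian free field whose coupling constant is the inverse of the degree, a choice suggested by the complete graph. That choice gives the right order for the local fluctuations. Our results show that the large-scale fluctuations instead match a coupling constant of order one. The reason is that the window is held in place by the extreme values of $f$ on a stretch of length $d$. These extremes are much more concentrated than the average of $f$ on the stretch.

\subsection{Lipschitz functions on other graphs}

We have treated the real-valued model only on $P_{n,d}$. On $T_{n,d}$ we expect a Brownian bridge limit with the same constant $s(d)$. One may also join all pairs of vertices at distance at most $d$, regardless of parity. We expect the window then to be governed by a single Widom--Rowlinson system instead of two, and the variance per step to be asymptotic to $4\kappa d^{-3}$. We have not proved either statement.

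\subsection{Integer-valued Lipschitz functions}

The diffusion constant decays exponentially in $d$ for homomorphisms and polynomially for real-valued functions. Integer-valued functions that change by at most $M$ along edges should interpolate between the two behaviors, with a crossover when $M$ is of order $d$. Lemma~\ref{lem:structure} applies to them after scaling. It would be interesting to determine their variance for all $n$, $d$ and $M$.

\end{document}
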